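\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\intro}[1]{\textbf{#1}}
\newcommand{\M}{\mathbb M}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Km}{\mathbb K}
\newcommand{\Lang}{\mathcal L}
\newcommand{\Con}{\mathcal C}
\newcommand{\Inc}{\mathcal J}
\newcommand{\rest}{{\upharpoonright}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\newcommand{\Case}[1]{\par\medskip\noindent\textsc{Case #1.}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{proviso}{Proviso}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{examples}[lemma]{Examples}
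\newtheorem{question}[lemma]{Question}

\title{Dividing lines, small predicates, and pairs of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset $P$ of a stable structure is small if, in a saturated model of the
pair, all types over $P$ and few other parameters are realised.
We prove that such a pair is simple, NTP$_2$, NATP, NSOP, NSOP$_n$, or NIP$_n$
(for any $n \geq 1$) iff the structure induced on $P$ is.
The predicate may carry arbitrary additional relations.

We deduce that a field $K$ passes each of these properties to the pair
$(L,K)$, whenever $L$ is algebraically closed, or separably closed and
separable over~$K$. This answers a question of He and Hils.
\end{abstract}

\tableofcontents

\section{Introduction}

A pair of fields is a structure $(L,K)$, consisting of a field $L$ and a
predicate for a subfield~$K$; it is separable if the extension $L/K$ is.
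When $L$ is algebraically closed and of infinite degree over~$K$, the theory
of $K$ determines the theory of the pair~\cite{keisler}.
One therefore expects the two theories to occupy the same place in Shelah's
classification.

D'Elb\'ee, Kaplan, and Neuhauser~\cite{EKN} confirmed this for stability, NIP,
simplicity, and NSOP$_1$.
He and Hils \cite[Theorem~5.11]{HH} treated separable pairs in which $L$ is
separably closed, and showed that stability and NIP pass from $K$ to the pair.
They asked whether the same is true of other tameness notions, and in
particular of simplicity, NTP$_2$, NIP$_n$, and NSOP$_n$ \cite[\S 5]{HH}.

We will show that the answer is positive for all the notions in their list, and
also for NSOP and NATP (Theorem~\ref{thm:fields}).
The result holds both for separable pairs and for arbitrary subfields of
algebraically closed fields, and $K$ may be expanded in any way.

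Fields play a role only in the last step of the proof.
Let $M$ be any stable structure, and $P$ be a subset of~$M$.
Extending work of Poizat~\cite{poizat} and of Baldwin and Benedikt~\cite{BB},
Casanovas and Ziegler~\cite{CZ} proved that, if $M$ does not have the finite
cover property and $P$ is small, then $(M,P)$ is stable as soon as the
structure induced on $P$ is.
The corresponding statement for NIP follows from results of Chernikov and
Simon~\cite{CS}.
Our main result (Theorem~\ref{thm:main}) gives the same conclusion, under the
same hypotheses, for every dividing line mentioned above, and for a general
class of properties described by consistent and inconsistent sets of instances
of a formula.

The difficulty with such properties lies in the inconsistency conditions.
It is not enough to describe, by parameters in~$P$, the behaviour of the points
which witness consistency: no \emph{other} parameter in $P$ may describe an
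impossible behaviour.
We obtain this by voting.
A tuple $e$ from $P$ will name a definable family of finite sequences in~$M$,
and we will say that $e$ satisfies a formula if, in each of these sequences,
almost all the terms do.
Inconsistency, inclusions, and the absence of cycles are then preserved by
counting.
Definition by majority is a classical device in stability theory (see
\cite[Ch.~1]{pillay}); the point here is that it works for all formulae of the
pair, which is in general unstable (Proposition~\ref{prop:majority}).
The Baire category theorem then makes the choice of the family uniform.

\section{Notations and conventions}

Fix a complete stable theory $T_0$ in a language~$\Lang_0$.
Let $\Lang$ consist of $\Lang_0$, a unary predicate~$P$, and some further
relation symbols.
Let $T \supseteq T_0$ be a complete $\Lang$-theory, according to which $P$ has
at least two elements, and the further relations are subsets of powers of~$P$.
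We take $\Lang$ countable.
Nothing is lost, because our hypotheses pass to reducts, and each property that
we study is witnessed by a single formula.

Given a model $\M$ of~$T$, we denote its $\Lang_0$-reduct by~$\M_0$, and write
$P$ also for~$P(\M)$.
The \intro{induced structure} $\Pm$ has universe~$P$; its basic relations are
the further relations of~$\Lang$, and the traces on $P$ of the
$\Lang_0$-formulae without parameters.

Fix a regular cardinal $\kappa > \aleph_1$.
We choose $\M$ so that it and all its relativised reducts (for instance,~$\Pm$)
are $\kappa$-saturated and strongly $\kappa$-homogeneous; a suitable special
model will do \cite[\S 10.4]{hodges}.
The letters $A$, $B$, $C$ stand for sets of fewer than $\kappa$ elements, and
lower case letters for finite tuples.
We write $CP$ for $C \cup P$, and $\tp_0$ for types in the sense of~$\M_0$.

We will use the following standard results; see \cite[Ch.~II--III]{shelah90}
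and \cite[Ch.~1]{pillay}.

\begin{fact}\label{fact:stable}
Let $D \subseteq \M$ be of any cardinality.
The following hold in~$\M_0$.
\begin{enumerate}
\item Every type over $D$ is definable over a countable subset of~$D$.
\item An infinite $D$-indiscernible sequence is a $D$-indiscernible set.
Given~$b$, all but countably many of its terms have the same type over~$Db$.
\item Every type over $D$ extends to a type over $\M$ which is definable over
$\acl^{\mathrm{eq}}(D)$.
\item Let $p$ be a type over~$\M$, definable over $M_1 \preceq \M_0$.
For $j \geq 1$, let $a_j$ realise the restriction of $p$ to
$M_1 D a_1 \dots a_{j-1}$.
Then $(a_j)_j$ is $D$-indiscernible.
For every formula $\delta(x,w)$ there is $l < \omega$ such that, for every~$b$,
the truth value of $\delta(a_j,b)$ differs from the one prescribed by $p$ for
at most $l$ indices~$j$.
\end{enumerate}
\end{fact}

\section{Dividing lines}

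In this section we consider arbitrary complete theories, and tuples are taken
in a sufficiently saturated model.

\begin{definition}[\cite{shelah90,shelah96,CPT}]
A theory has:
\begin{description}
\item[SOP] if the instances of some formula $\phi(x,y)$ define an infinite
strictly increasing chain of sets;
\item[SOP$_n$] (for $n \geq 3$) if some formula $R(x,y)$ has an infinite chain,
that is $R(a_i,a_j)$ for all $i < j$, while
$R(x_1,x_2) \wedge \dots \wedge R(x_n,x_1)$ is inconsistent;
\item[IP$_n$] (for $n \geq 1$) if some formula $\phi(x_0, \dots, x_n)$ encodes
all finite $(n+1)$-partite hypergraphs: for every $m$ and every
$H \subseteq m^{n+1}$ there are tuples $b^l_i$ such that
$\phi(b^0_{i_0}, \dots, b^n_{i_n})$ holds iff $(i_0, \dots, i_n) \in H$.
\end{description}
\end{definition}

We handle the tree properties all at once, by a variant of Shelah's straight
definitions~\cite{shelah00}.

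\begin{definition}
A \intro{configuration} is a triple $\pi = (I, \Con, \Inc)$, where $I$ is a
finite set, and $\Con \neq \emptyset$ and $\Inc$ are families of subsets
of~$I$.
A formula $\phi(x,y)$ \intro{exhibits} $\pi$ through $(b_i)_{i \in I}$ if
$\{\phi(x,b_i) : i \in J\}$ is consistent for $J \in \Con$ and inconsistent for
$J \in \Inc$.

A \intro{scheme} is a sequence $\Pi$ of configurations
$\pi_n = (I_n, \Con_n, \Inc_n)$, $n < \omega$, such that the members of
$\bigcup_n \Inc_n$ have bounded size, and every formula exhibiting $\pi_{n+1}$
also exhibits~$\pi_n$.
A theory \intro{has} $\Pi$ if a single formula exhibits all the~$\pi_n$.
\end{definition}

Given non-empty finite sets $\Con_0, \Con_1, \dots$, a \intro{node} of length
$n$ is an element of $\Con_0 \times \dots \times \Con_{n-1}$, and a
\intro{branch} is an element of $\prod_n \Con_n$.

\begin{definition}\label{def:stackable}
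A scheme $\Pi$ is \intro{stackable} if, whenever a formula $\phi(x,y)$ exhibits
all the~$\pi_n$, there are tuples $b_{s,i}$, for $n < \omega$, $s$ a node of
length~$n$, and $i \in I_n$, such that:
\begin{enumerate}
\item for every $s$ of length~$n$, $\phi$ exhibits $\pi_n$ through
$(b_{s,i})_{i \in I_n}$;
\item for every branch~$\sigma$, the set
$\{\phi(x, b_{\sigma \rest n, i}) : n < \omega,\ i \in \sigma_n\}$ is
consistent.
\end{enumerate}
\end{definition}

\begin{examples}\label{ex:stackable}
Each of the following properties is given by a stackable scheme.
In each case compactness provides an infinite tree or array of parameters, from
which we extract the~$b_{s,i}$.
\begin{enumerate}
\item The tree property, that is, the failure of simplicity.
$I_n$ is the set of non-empty sequences in $n^{\leq n}$, $\Con_n$ consists of
the maximal chains, and $\Inc_n$ of the pairs of distinct siblings.
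Start from a tree $(b_\eta)_{\eta \in \omega^{<\omega}}$, and identify a
maximal chain with its longest element.
For $s = (\sigma_0, \dots, \sigma_{n-1})$, let $b_{s,i} := b_\eta$, where
$\eta$ is the concatenation $\sigma_0 \dots \sigma_{n-1} i$.
\item SOP$_1$ and SOP$_2$~\cite{DS}.
Proceed in the same way with binary trees.
For SOP$_2$, $\Inc_n$ consists of the incomparable pairs; for SOP$_1$, of the
pairs $\{\eta, \nu 1\}$ such that $\eta$ extends~$\nu 0$.
\item TP$_2$~\cite{shelah90,chernikov}.
$I_n = n \times n$, $\Con_n$ consists of the sets meeting each row exactly
once, and $\Inc_n$ of the pairs lying in one row.
From an infinite array select, for each~$n$, an $n \times n$ block, in such a
way that different blocks have no row in common.
Use the $n$-th block at every node of length~$n$.
\item The antichain tree property ATP~\cite{AK}.
$I_n = 2^{\leq n}$, $\Con_n$ consists of the antichains, and $\Inc_n$ of the
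pairs of distinct comparable elements.
For $s$ of length~$n$, let $b_{s,i} := b_{0^n 1 i}$.
\end{enumerate}
\end{examples}

\begin{proviso}
From now on, $\Lambda$ is one of the following: SOP; SOP$_n$, with $n \geq 3$;
IP$_n$, with $n \geq 1$; or a stackable scheme.
\end{proviso}

\begin{remark}\label{rem:interpret}
Allowing parameters in the formula does not change the meaning of~$\Lambda$:
they can be absorbed in the variables (for SOP$_n$, in both variables, with a
conjunct saying that the two copies are equal).
Hence, if a structure with $\Lambda$ is interpretable with parameters in a
second structure, then pulling back the witnessing formula shows that the
second one has~$\Lambda$.
\end{remark}

\section{Small predicates}

We return to the structures $\M$, $\M_0$, and~$\Pm$.

\begin{definition}
$P$ is \intro{small} if, for every~$C$, every $\Lang_0$-type over $CP$ in
finitely many variables is realised in~$\M$.
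\end{definition}

Casanovas and Ziegler ask for this only for finite~$C$, and only in some model
of the theory of the pair.
In the absence of the finite cover property the two notions agree, by an
argument going back to \cite{poizat,CZ}.

\begin{lemma}
Assume that $T_0$ does not have the finite cover property.
Assume that $(\M_0,P) \equiv (N,Q)$, where $N$ realises every $\Lang_0$-type
over~$Qu$, for every finite tuple~$u$.
Then $P$ is small.
\end{lemma}
\begin{proof}
Let $q(x)$ be an $\Lang_0$-type over~$CP$, with defining formulae~$d_\delta$.
To realise $q$ means to satisfy the formulae
\[
\forall z \in P\ \bigl(\delta(x,c,z) \leftrightarrow d_\delta(c,z)\bigr),
\]
for $\delta$ in $\Lang_0$ and $c$ from~$C$; there are fewer than $\kappa$ of
them.
A finite conjunction of them has the form $\forall z \in P\ \rho(x,u,z)$, where
$\rho$ is in $\Lang_0$ and the instances $\rho(x,u,e)$, with $e$ from~$P$, form
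a consistent set.
Choose $r$ such that every $r$-consistent set of instances of $\rho$ is
consistent.
In $(N,Q)$, for every~$u$, if any $r$ of the instances with $e$ in the
predicate have a common solution, then all of them have one.
This is a first-order statement, and thus holds in~$\M$.
Conclude by saturation.
\end{proof}

\begin{thm}\label{thm:main}
If $P$ is small, then $\M$ has $\Lambda$ iff\/ $\Pm$ has~$\Lambda$.
In particular, $\M$ is simple, NTP$_2$, NATP, NSOP, NSOP$_n$, or NIP$_n$
$(n \geq 1)$ iff\/ $\Pm$ is.
\end{thm}

The proof is given in \S\ref{subsec:proof}.

\begin{proviso}
Until the end of this section, $P$ is small.
\end{proviso}

\subsection{Elementary maps}

The results of this subsection are forms of the boundedness theorem
of~\cite{CZ}.
We include the proofs, because we allow further relations on~$P$.

\begin{lemma}\label{lem:elementary}
Let $f : AP \to A'P$ be an $\Lang_0$-elementary bijection which restricts to an
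automorphism of\/~$\Pm$.
Then $f$ is $\Lang$-elementary.
In particular, $\tp_0(a/CP) = \tp_0(a'/CP)$ implies $\tp(a/CP) = \tp(a'/CP)$.
\end{lemma}
\begin{proof}
These maps preserve the $\Lang_0$-formulae, $P$, and the further relations.
By smallness, each of them extends to a map of the same kind having any given
element in its domain, or in its range.
Thus they form a back-and-forth system.
\end{proof}

\begin{corollary}\label{cor:embedded}
For every $\Lang$-formula $\psi(z,y)$ there is a formula $\chi(z,w)$ of\/~$\Pm$
with the following property: for every $b$ from $\M$ there is $d$ from $P$ such
that $\psi(z,b)$ and $\chi(z,d)$ define the same subset of~$P^{|z|}$.
\end{corollary}
\begin{proof}
Given~$b$, choose a countable $B \subseteq P$ over which $\tp_0(b/P)$ is
definable, and which contains the entries of $b$ lying in~$P$.
An automorphism of $\Pm$ fixing $B$ pointwise is $\Lang_0$-elementary and fixes
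$\tp_0(b/P)$.
Extend it by $b \mapsto b$; by Lemma~\ref{lem:elementary}, the resulting map is
elementary, and so preserves the set $\psi(P,b)$.
By homogeneity of~$\Pm$, membership in this set depends only on the $\Pm$-type
over~$B$.
By saturation of~$\M$, the set is definable in~$\Pm$.

By saturation again, finitely many formulae $\chi$ suffice as $b$ varies.
Since $P$ has two elements, they can be merged into one.
\end{proof}

\subsection{Majority formulae}

Given a finite set $\Delta$ of $\Lang_0$-formulae $\delta(x,y,z)$, we write
$x \sim_y x'$ for the $\Lang$-formula
\[
\bigwedge_{\delta \in \Delta} \forall z \in P\
\bigl(\delta(x,y,z) \leftrightarrow \delta(x',y,z)\bigr).
\]
For every~$b$, $\sim_b$ is an equivalence relation.

\begin{lemma}\label{lem:class}
Given~$\Delta$, there is $m < \omega$ such that, for every $b$ and every
infinite sequence which is $\Lang_0$-indiscernible over~$P$, all but at most
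$m$ terms of the sequence lie in a single $\sim_b$-class.
\end{lemma}
\begin{proof}
Consider a maximal family of disjoint pairs of indices whose terms are
$\sim_b$-inequivalent.
The remaining terms lie in one class.
It is therefore enough to bound the number of such pairs.

Suppose that there is no bound.
The sequences are indiscernible sets, so we may reorder them; moreover,
$\Lang_0$-indiscernibility over $P$ is expressed by a set of $\Lang$-formulae
without parameters.
By saturation, there are $b$ and an $\Lang_0$-indiscernible sequence over $P$
with $\aleph_1$ disjoint $\sim_b$-inequivalent pairs.
This contradicts Fact~\ref{fact:stable}(2), applied to $D = P$.
\end{proof}

The next proposition is the centre of the argument.
Notice that a single formula $\theta$ serves for all tuples $b$ from~$C$.

\begin{proposition}\label{prop:majority}
Let $\phi(x,y)$ be an $\Lang$-formula, $k \geq 2$, $a$ a tuple, and $C$ a set.
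There are $N \geq 1$ and an $\Lang$-formula $\theta(x_1, \dots, x_N)$ with
parameters in~$CP$, such that:
\begin{enumerate}
\item $\theta$ has a realisation all of whose terms realise $\tp(a/CP)$;
\item if $b$ is from~$C$, $\phi(a,b)$ holds, and $(a'_1, \dots, a'_N)$ is any
realisation of~$\theta$, then $\phi(a'_j,b)$ fails for fewer than $N/k$
indices~$j$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:elementary}, the truth value of $\phi(x,y)$ depends only on
$\tp_0(xy/P)$.
By saturation, there is a finite $\Delta$ such that
\begin{equation}\label{eq:sim}
\M \models \forall x, x', y\
\bigl(x \sim_y x' \rightarrow (\phi(x,y) \leftrightarrow \phi(x',y))\bigr).
\end{equation}
Let $m$ be given by Lemma~\ref{lem:class}.

Extend $\tp_0(a/CP)$ to an $\Lang_0$-type $p$ over $\M$ as in
Fact~\ref{fact:stable}(3).
For $\delta \in \Delta$, write the $\delta$-definition of $p$ as
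$d_\delta(y,z,u)$, where $u \in \M_0^{\mathrm{eq}}$ is algebraic over~$CP$.
Let $U$ be the set of realisations of $\tp_0(u/CP)$; it is finite, and
definable over~$CP$.
For $u' \in U$, $b$ from~$C$, and $e$ from~$P$, we have
\begin{equation}\label{eq:def}
d_\delta(b,e,u') \iff d_\delta(b,e,u) \iff \delta(a,b,e).
\end{equation}

Choose a countable $M_1 \preceq \M_0$ over which $p$ is definable.
Since $P$ is small, we can find $a_1, a_2, \dots$ in $\M$ such that $a_j$
realises the restriction of $p$ to $M_1 C P a_1 \dots a_{j-1}$.
Let $l$ be as in Fact~\ref{fact:stable}(4) for all $\delta \in \Delta$, and fix
$N > \max(2l, km)$.
Let $\theta(x_1, \dots, x_N)$ be the conjunction of the following two
statements:
\begin{itemize}
\item[(i)] there is $u' \in U$ such that, for all $\delta \in \Delta$ and all
$y$ and~$z$, $d_\delta(y,z,u')$ holds iff $\delta(x_j,y,z)$ holds for more than
$N/2$ indices~$j$;
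\item[(ii)] for every~$y$, all but at most $m$ of the $x_j$ lie in a single
$\sim_y$-class.
\end{itemize}
Statement (i) has only real free variables and real parameters, so it is
equivalent to an $\Lang_0$-formula over~$CP$.

The tuple $(a_1, \dots, a_N)$ satisfies (i), with $u' = u$, by the choice
of~$l$; it satisfies (ii) by the choice of~$m$.
Each $a_j$ realises $\tp_0(a/CP)$, and hence $\tp(a/CP)$.
This proves~(1).

Let $b$ and $(a'_j)_j$ be as in~(2), and let $a'_j$ belong to the
$\sim_b$-class given by~(ii).
That class contains more than $N/2$ of the terms.
Hence, for $\delta \in \Delta$ and $e$ from~$P$, the truth value of
$\delta(a'_j,b,e)$ is that of the majority.
By (i) and~\eqref{eq:def}, it is the truth value of $\delta(a,b,e)$.
Thus $a'_j \sim_b a$, and \eqref{eq:sim} gives $\phi(a'_j,b)$.
At most $m < N/k$ indices are left out.
\end{proof}

From now on we regard the parameters of $\theta$ which come from $P$ as
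variables.

\begin{definition}
Fix $k \geq 2$.
Let $\phi(x,y)$ and $\theta(x_1, \dots, x_N, z)$ be $\Lang$-formulae, possibly
with parameters.
The \intro{majority formula} $\phi^\theta(z,y)$ says that:
\begin{itemize}
\item $z$ is a tuple from~$P$, and $\theta(x_1, \dots, x_N, z)$ has a
realisation;
\item for every realisation $(x_1, \dots, x_N)$, $\phi(x_j,y)$ fails for fewer
than $N/k$ indices~$j$.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:count}
For every $\theta$ we have:
\begin{enumerate}
\item if $r \leq k$ and $\bigwedge_{i=1}^r \phi(x,b_i)$ is inconsistent, then
so is $\bigwedge_{i=1}^r \phi^\theta(z,b_i)$;
\item if $\phi(\M,b) \subseteq \phi(\M,b')$, then
$\phi^\theta(P,b) \subseteq \phi^\theta(P,b')$;
\item let $\hat\phi(x;y,y')$ be $\phi(x,y) \wedge \neg\phi(x,y')$; then
$\hat\phi^{\,\theta}(e;b,b')$ implies
$\phi^\theta(e,b) \wedge \neg\phi^\theta(e,b')$.
\end{enumerate}
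\end{remark}
\begin{proof}
For (1), suppose that $e$ satisfies all the $\phi^\theta(z,b_i)$, and take a
realisation of $\theta$ over~$e$.
There are fewer than $N$ failures altogether, so one of its terms satisfies all
the $\phi(x,b_i)$.
(2) and the first half of (3) are immediate.
For the second half of~(3), in any realisation $\phi(x_j,b')$ fails for more
than $N - N/k \geq N/k$ indices.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $\phi(x,y)$ be an $\Lang$-formula, possibly with parameters, let
$k \geq 2$, and let $\Con_0, \Con_1, \dots$ be non-empty finite sets.
For every node~$s$, let $B_s$ be a finite set of $y$-tuples.
Assume that, for every branch~$\sigma$, the set
\[
\Phi_\sigma(x) := \{\phi(x,b) : n < \omega,\ b \in B_{\sigma \rest n}\}
\]
is consistent.
Then there are a formula $\theta$ with parameters and a node $s_0$ such that,
for every node $s$ extending~$s_0$, the set
$\{\phi^\theta(z,b) : b \in B_s\}$ is consistent.
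\end{lemma}
\begin{proof}
By appending the parameters of $\phi$ to all the tuples~$b$, we may assume that
$\phi$ has none.
For each branch~$\sigma$, apply Proposition~\ref{prop:majority} to a
realisation of $\Phi_\sigma$ and to the set $C_\sigma$ of parameters
of~$\Phi_\sigma$.
Write the resulting formula as $\theta_\sigma(x_1, \dots, x_N, e_\sigma)$,
where $e_\sigma$ is from $P$ and $\theta_\sigma(x_1, \dots, x_N, z)$ has
parameters in~$C_\sigma$.
Then $\phi^{\theta_\sigma}(e_\sigma,b)$ holds for all $n$ and all
$b \in B_{\sigma \rest n}$.

The union of all the $C_\sigma$ is countable.
Hence only countably many formulae occur as~$\theta_\sigma$.
By the Baire category theorem in the compact space $\prod_n \Con_n$, there is
$\theta$ such that the set $\{\sigma : \theta_\sigma = \theta\}$ is somewhere
dense.
That is, there is $s_0$ such that every node $s$ extending $s_0$ lies on a
branch $\sigma$ with $\theta_\sigma = \theta$.
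The tuple $e_\sigma$ realises $\{\phi^\theta(z,b) : b \in B_s\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

Since $\Pm$ is definable in~$\M$, one direction is
Remark~\ref{rem:interpret}.
Assume that $\M$ has~$\Lambda$.

\Case{1} $\Lambda$ is a stackable scheme.
Let $\phi$ exhibit all the~$\pi_n$, and take $b_{s,i}$ as in
Definition~\ref{def:stackable}.
Let $k \geq 2$ bound the size of the members of $\bigcup_n \Inc_n$.
Attach the empty set to the empty node; for $s$ of length $n$ and
$J \in \Con_n$, put $B_{(s,J)} := \{b_{s,i} : i \in J\}$.
Take $\theta$ and $s_0$ from Lemma~\ref{lem:tree}.

Let $s$ be a node of length $n$ extending~$s_0$.
Then $\phi^\theta$ exhibits $\pi_n$ through $(b_{s,i})_{i \in I_n}$: the
consistency conditions hold by Lemma~\ref{lem:tree}, and the inconsistency
conditions by Remark~\ref{rem:count}(1).
Thus $\phi^\theta$ exhibits $\pi_n$ for all large~$n$, and hence for all~$n$.
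Its instances define sets of tuples from~$P$.
By Corollary~\ref{cor:embedded}, these sets are defined by instances of a
single formula of~$\Pm$, which therefore exhibits all the~$\pi_n$.

\Case{2} $\Lambda$ is SOP.
Take $\phi(x,y)$ and tuples~$b_q$, for $q \in [0,1] \cap \mathbb Q$, such that
the sets $\phi(\M,b_q)$ strictly increase with~$q$.
Let every $\Con_n$ have two elements, and identify the nodes with the dyadic
subintervals $[q,q']$ of $[0,1]$.
Put $B_{[q,q']} := \{(b_{q'},b_q)\}$.
Along a branch, the sets $\hat\phi(\M;b_{q'},b_q)$ are non-empty and
decreasing.
So Lemma~\ref{lem:tree} applies to~$\hat\phi$, with $k = 2$.

By Remark~\ref{rem:count}(2), the sets $\phi^\theta(P,b_q)$ increase with~$q$.
By Remark~\ref{rem:count}(3), the inclusion is strict for the endpoints of
every dyadic subinterval of~$s_0$.
By Corollary~\ref{cor:embedded}, $\Pm$ has SOP.

\Case{3} $\Lambda$ is IP$_n$.
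We move the $n+1$ variables into $P$ one at a time.
Suppose that $\phi(x,y_1, \dots, y_n)$ encodes all finite $(n+1)$-partite
hypergraphs, and that for some (possibly none) of the variables $y_l$ it does
so with tuples from~$P$.
By compactness there are tuples $b^l_i$, for $1 \leq l \leq n$ and
$i < \omega$, lying in $P$ for the same indices~$l$, with the following
property.
For $v \in \omega^n$, write $b_v := (b^1_{v_1}, \dots, b^n_{v_n})$; then every
subset of $\omega^n$ is of the form $\{v : \phi(a,b_v)\}$.

Choose disjoint sets $F_m \subset \omega$ of size $m+2$, and let $\Con_m$ be
the family of non-empty proper subsets of~$F_m^n$.
Attach the empty set to the empty node; to a node with last term
$H \in \Con_m$, attach the set
\[
\{(b_v,b_{v'}) : v \in H,\ v' \in F_m^n \setminus H\}.
\]
Since the boxes $F_m^n$ are disjoint, Lemma~\ref{lem:tree} applies
to~$\hat\phi$, with $k = 2$.
By Remark~\ref{rem:count}(3), for all large $m$ every $H \in \Con_m$ equals
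$\{v \in F_m^n : \phi^\theta(e,b_v)\}$, for some $e$ from~$P$.
Removing two points from~$F_m$, we obtain a box of side $m$ in which every
subset is cut out in this way.

Thus $\phi^\theta(z,y_1, \dots, y_n)$ encodes all finite $(n+1)$-partite
hypergraphs, and one more of its variables uses tuples from~$P$.
The definition of IP$_n$ is symmetric in the variables, so after $n+1$ steps
all of them do.
By Corollary~\ref{cor:embedded}, $\Pm$ has IP$_n$.

\Case{4} $\Lambda$ is SOP$_n$, witnessed by $R(x,y)$.
Take an indiscernible chain $(a_i)$ for~$R$, indexed by
$-\infty < \dots < -2 < -1$.
Apply Proposition~\ref{prop:majority} to $R$ and $a_{-\infty}$, with $k = n$,
and with $C$ the set of entries of $a_{-1}, a_{-2}, \dots$.
Write the resulting formula as $\theta(x_1, \dots, x_N, e_*)$, where $e_*$ is
from~$P$, and $\theta(x_1, \dots, x_N, z)$ has parameters in
$c := (a_{-r}, \dots, a_{-1})$, for some~$r$.
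Then $R^\theta(e_*,a_j)$ holds for every negative integer~$j$.

Let $\chi(z,w)$ be given by Corollary~\ref{cor:embedded} for~$R^\theta$.
Say that a tuple $d$ from $P$ \emph{codes} $b$ if
$R^\theta(P,b) = \chi(\Pm,d)$.
Let $X$ be the set of all $(e,d)$ from $P$ such that
$\theta(x_1, \dots, x_N, e)$ has a realisation all of whose terms are coded
by~$d$.
Define a relation $S$ on $X$ by
\[
S\bigl((e,d),(e',d')\bigr) \iff \chi(e,d').
\]
$X$ and $S$ are definable in $\M$ over~$c$; by Corollary~\ref{cor:embedded},
they are definable in $\Pm$ with parameters.

\begin{claim}
$S$ has no $n$-cycles.
\end{claim}
Suppose that $(e_i,d_i)$, for $i \in \mathbb Z/n\mathbb Z$, is a cycle.
Choose $(b^i_1, \dots, b^i_N)$ witnessing that $(e_i,d_i) \in X$.
Since $\chi(e_i,d_{i+1})$ holds, we have $R^\theta(e_i,b^{i+1}_l)$ for
every~$l$.
Hence $R(b^i_j,b^{i+1}_l)$ fails for fewer than $N^2/n$ pairs $(j,l)$.
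Choose indices $j_i \in \{1, \dots, N\}$ independently and uniformly at random.
Each of the $n$ statements $R(b^i_{j_i},b^{i+1}_{j_{i+1}})$ fails with
probability less than~$1/n$.
For some choice they all hold, and $R$ has an $n$-cycle, a contradiction.

\begin{claim}
$S$ has arbitrarily long chains.
\end{claim}
Let $d_*$ code $a_{-\infty}$.
Then $d_*$ codes every realisation of $\tp(a_{-\infty}/CP)$, and
Proposition~\ref{prop:majority}(1) gives $(e_*,d_*) \in X$.
Let $i < -r$ be an integer.
The tuples $a_{-\infty}$ and $a_i$ have the same type over
$a_{i+1}, \dots, a_{-1}$.
Thus there is $(e_i,d_i) \in X$ such that $d_i$ codes~$a_i$, and
$R^\theta(e_i,a_j)$ holds for all $j > i$.
For $i < j < -r$ we get $\chi(e_i,d_j)$, which proves the claim.

By the two claims and compactness, $\Pm$ has SOP$_n$.
\qed

\section{Pairs of fields}

Let $L$ be a field, $K$ a subfield, and $\Km$ any expansion of the field~$K$.
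We denote by $(L,\Km)$ the field $L$ together with a predicate for $K$ and the
structure of $\Km$ on it.
For $L$ algebraically closed, these structures were studied in
\cite{keisler} and~\cite{EKN}; for $L$ separably closed, in~\cite{HH}.

\begin{thm}\label{thm:fields}
Assume that $L$ is algebraically closed, or that $L$ is separably closed and
$L/K$ is separable.
Then $(L,\Km)$ has $\Lambda$ iff\/ $\Km$ has~$\Lambda$.
In particular, $(L,\Km)$ is simple, NTP$_2$, NATP, NSOP, NSOP$_n$, or NIP$_n$
$(n \geq 1)$ iff\/ $\Km$ is.
\end{thm}

The hypotheses are preserved by elementary equivalence, and separably closed
fields are stable~\cite{wood}.
We may therefore take $\M = (L,\Km)$, $\M_0 = L$, and $P = K$.
We will see that $\Pm$ and $\Km$ have the same definable sets, and that either
$P$ is small or $\M$ is interpretable in~$\Pm$.
The theorem then follows from Theorem~\ref{thm:main} and
Remark~\ref{rem:interpret}.

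\subsection{The algebraically closed case}

Here $\Pm$ and $\Km$ have the same definable sets by quantifier elimination.
The dichotomy does not even require $P$ to be a subfield.

\begin{lemma}
Let $\M_0$ be an algebraically closed field, and $P$ be arbitrary.
Then $P$ is small, or $\M$ is interpretable in\/ $\Pm$ with parameters.
In either case, $\M$ has $\Lambda$ iff\/ $\Pm$ has~$\Lambda$.
\end{lemma}
\begin{proof}
If $\M$ has infinite transcendence degree over $CP$ for every~$C$, then $P$ is
small.
Otherwise, for some~$C$, $\M$ is algebraic over the field $F$ generated
by~$CP$.
By saturation, the degrees over $F$ of the elements of $\M$ are bounded.
So $F$ is perfect, and $\M/F$ is finite by the primitive element theorem.
Enlarging~$C$, we get $F = \M$.

By saturation again, $\M$ is covered by the values of finitely many rational
functions over $C$ at tuples from~$P$.
Thus there is an $\Lang_0$-definable function~$f$, with parameters, such that
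$f(P^m) = \M$.
By Fact~\ref{fact:stable}(1), the trace on $P$ of any $\Lang_0$-formula with
parameters is definable in~$\Pm$.
This applies to the pull-backs under $f$ of equality and of the field
operations, and to the relation $f(z) = z'$.
The last relation lets us define the pull-backs of $P$ and of the further
relations.
\end{proof}

\subsection{The separably closed case}

It remains to treat separable pairs in characteristic $p > 0$.
For $F \subseteq L$, a set is \intro{$p$-independent in $L$ over $F$} if the
monomials in its elements with exponents less than $p$ are linearly independent
over~$L^pF$; a maximal such set is a $p$-basis of $L$ over~$F$.
We omit $F$ when it is the prime field.

\begin{fact}[{\cite{maclane}, \cite[\S\S 2.6--2.7]{FJ}}]\label{fact:sep}
\begin{enumerate}
\item $L/F$ is separable iff $L^p$ and $F$ are linearly disjoint over~$F^p$,
iff some (every) $p$-basis of $F$ is $p$-independent in~$L$.
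\item If $L/F$ is separable and $S$ is $p$-independent in $L$ over~$F$, then
$S$ is algebraically independent over~$F$, and $L/F(S)$ is separable.
\item A finitely generated separable extension has a separating transcendence
basis.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{ershov,delon}]\label{fact:ershov}
Let $L_1$ and $L_2$ be elementarily equivalent separably closed fields, and
$F_i \subseteq L_i$ be subfields with $L_i/F_i$ separable.
Then every isomorphism $F_1 \to F_2$ is a partial elementary map from $L_1$
to~$L_2$.
\end{fact}

In particular, every automorphism of $\Km$ is $\Lang_0$-elementary.
By homogeneity of $\Km$ and saturation, the basic relations of $\Pm$ are
definable in~$\Km$.
If $[L:K]$ is finite, a choice of basis interprets $\M$ in~$\Km$.
We are left with the case of infinite degree.

\begin{lemma}\label{lem:separable}
Let $L'/F$ be a separable extension, and $(E, E \cap F) \preceq (L',F)$.
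Then $L'$ is separable over the compositum~$FE$.
\end{lemma}
\begin{proof}
Let $S$ be a $p$-basis of $E$ over $E \cap F$.
The elements of $(L')^pF$ are the finite sums of products~$u^pv$, with
$u \in L'$ and $v \in F$.
Hence linear dependence over $(L')^pF$ is a disjunction of formulae of the
pair, and $S$ is $p$-independent in $L'$ over~$F$.
Let $S_F$ be a $p$-basis of~$F$.
Then $S_F \cup S$ is $p$-independent in~$L'$, and generates $FE$ over~$(FE)^p$.
Conclude by Fact~\ref{fact:sep}(1).
\end{proof}

\begin{proposition}
Let $\M = (L,\Km)$, where $L$ is separably closed of characteristic~$p$, and
$L/K$ is separable and of infinite degree.
Then $K$ is small.
\end{proposition}
\begin{proof}
Given~$C$, choose $E \preceq \M$ containing~$C$, with $|E| < \kappa$, and let
$F := KE$.
By Lemma~\ref{lem:separable}, $L/F$ is separable.

\begin{claim}\label{cl:trdeg}
For every~$A$, $L$ has infinite transcendence degree over $K(A)$.
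\end{claim}
Otherwise, after enlarging~$A$, $L$ is algebraic over $K(A)$.
By saturation there is a finite tuple $d$ such that the elements of $L$ have
bounded degree over~$K(d)$.
If $K(d)/K$ were transcendental, then $K(d)$ would have a discrete valuation,
and the roots of order prime to $p$ of a uniformiser would have unbounded
degree.
So $K(d)/K$ is finite.
Then $L/K$ is separable algebraic with elements of bounded degree, and hence
finite, a contradiction.

\begin{claim}\label{cl:pdeg}
If $[L:L^p]$ is infinite, then so is $[L:L^pF]$.
\end{claim}
Otherwise $L = L^pK(A)$ for some~$A$.
By saturation there are $c_1, \dots, c_r \in L$, not necessarily distinct, such
that every element of $L$ can be written as
\[
\sum_{i=1}^r u_i^p v_i c_i, \qquad u_i \in L,\ v_i \in K.
\]
Since $[L:L^p]$ is infinite, it follows that $[K:K^p]$ is infinite.
Apply an $L^pK$-linear projection of $L$ onto~$L^pK$, and write the image of
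each $c_i$ as a finite sum of products~$u^pv$.
We find $r'$ such that every element of $L^pK$ is a sum of $r'$ such products.
However, $L^pK \cong L^p \otimes_{K^p} K$ by separability, and both factors
have infinite dimension over~$K^p$.
So there are tensors of arbitrarily large rank, a contradiction.

\medskip
Let $q$ be an $\Lang_0$-type over~$F$, realised by a tuple $a$ in some
elementary extension $L'$ of the field~$L$.
Apply Lemma~\ref{lem:separable} to a countable elementary substructure of
$(L',F)$ containing~$a$.
We get a field $F_1 \supseteq F(a)$, countably generated over~$F$, with
$L'/F_1$ separable.
Let $S_F$ be a $p$-basis of~$F$, and $S$ be a $p$-basis of $F_1$ over~$F$.
Then $S$ is countable, and $S_F \cup S$ is a $p$-basis of~$F_1$, which is
$p$-independent in~$L'$.

There is a set $S' \subset L$, of the same cardinality as~$S$, which is
$p$-independent in $L$ over~$F$.
If $[L:L^p]$ is infinite, this follows from Claim~\ref{cl:pdeg}.
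If it is finite, then it equals $[L':(L')^p]$, and we take $S'$ inside a
$p$-basis of $L$ extending~$S_F$.
By Fact~\ref{fact:sep}(2), a bijection $S \to S'$ induces an $F$-isomorphism
$g : F(S) \to F(S')$, and $F_1/F(S)$ is separable.

\begin{claim}
$g$ extends to an embedding of $F_1$ in~$L$.
\end{claim}
Write $F_1 = F(S)(t_0, t_1, \dots)$.
By Fact~\ref{fact:sep}(3) and Claim~\ref{cl:trdeg}, and since $L$ is separably
closed, $g$ extends to each field $F(S)(t_0, \dots, t_n)$.
A tuple $(x_0, \dots, x_n)$ is the image of $(t_0, \dots, t_n)$ under such an
extension iff:
\begin{itemize}
\item it satisfies the images under $g$ of a finite set of generators of the
ideal of $(t_0, \dots, t_n)$ over $F(S)$;
\item its subtuple corresponding to a fixed transcendence basis among
$t_0, \dots, t_n$ is algebraically independent over $F(S') = K(E \cup S')$.
\end{itemize}
By quantifying over~$P$, both conditions are expressed by fewer than $\kappa$
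formulae of~$\Lang$.
The claim follows by saturation.

\medskip
The image of $F_1$ has the $p$-basis $S_F \cup S'$, which is $p$-independent
in~$L$.
Thus $L$ is separable over this image.
By Fact~\ref{fact:ershov} the embedding is elementary, and the image of $a$
realises~$q$.
\end{proof}

This completes the proof of Theorem~\ref{thm:fields}.

\begin{example}
Let $\Km$ be an ultraproduct of the valued fields~$\mathbb Q_p$; it is
NTP$_2$~\cite{chernikov}.
Hence $(L,\Km)$ is NTP$_2$ for every algebraically closed field $L$ containing
it.
\end{example}

For stability and NIP, the theorems of \cite{CZ} and~\cite{CS} require only
that the pair be bounded, that is, that every formula be equivalent to one
built from $\Lang_0$-formulae by quantifiers over~$P$.
Our proof uses smallness also to find the sequence $(a_j)$ in
Proposition~\ref{prop:majority}, and does not decide the following.

\begin{question}
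Does Theorem~\ref{thm:main} hold for all bounded pairs $(\M_0,P)$ with $\M_0$
stable?
\end{question}

\end{document}
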